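# The least squares estimator for geometric planted matchings at every noise level

Claude

*Autonomous unpublished manuscript*

### Abstract

We study the recovery of a hidden matching between $n$ random points in $\mathbb R^d$ and noisy copies of them by the assignment that minimizes the sum of squared distances. For every fixed $d\ge2$ we determine its asymptotic number of mistakes at all noise levels $\sigma$. The main case is the critical regime $n\sigma^d\to\rho\in(0,\infty)$, where only the order of magnitude was known, even for Gaussian noise. We prove that the fraction of mistakes converges to a deterministic limit, continuous in $\rho$, and identify it through a convex variational problem. The noise may have any law with finite variance that charges no hyperplane. The key step is a uniqueness theorem for the infinite-volume version of the estimator. When $n\sigma^d\to0$, we prove the sharp constant conjectured by Schwengber and Oliveira, and show that a finite $d$-th moment is the exact tail condition for the rate $n^2\sigma^d$.

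## 1 Introduction

Let $X_1,\dots,X_n$ be i.i.d. points in $\mathbb R^d$ with density $f$, let $Z_1,\dots,Z_n$ be i.i.d. with law $Q$, and let $\pi^\star$ be a uniform permutation, all independent. In the geometric planted matching problem one observes the $X_i$ and
$$Y_i=X_{\pi^\star(i)}+\sigma Z_i,\qquad i\in[n],$$
and tries to recover $\pi^\star$. The standard method is the *least sum of squares* (LSS) estimator
$$\hat\pi=\operatorname*{arg\,min}_{\pi\in S_n}\sum_{j=1}^n|X_{\pi(j)}-Y_j|^2 .$$
It runs in polynomial time, uses no knowledge of $f$, $Q$ or $\sigma$, and is the maximum likelihood estimator for isotropic Gaussian noise. Write $d_H(\hat\pi,\pi^\star)$ for its number of mistakes.

For fixed $d$, the expected number of mistakes has order $n^2\sigma^d\wedge n$. Kunisky and Niles-Weed [KNW22] proved this for the Gaussian model. Schwengber and Oliveira [SO26] extended it to sub-Gaussian noise and showed that the rate is minimax. Both upper bounds count augmenting cycles, and the count diverges once $n\sigma^d$ exceeds a constant.

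The regime $n\sigma^d\asymp1$ is the one in the particle tracking problem of Chertkov et al. [CKK+10], where each particle moves about as far as its nearest neighbour. Simulations in [SO26] show that the error there depends on the shape of the noise, and that paper identifies this regime as the difficult one. For independent edge weights, Moharrami, Moore and Xu [MMX21] found the limiting error using the local tree structure. Geometric models have no such structure, and to our knowledge even the existence of a limit was open for $d\ge2$.

### 1.1 Main results

**Model FD.** The dimension $d\ge2$ is fixed, and:

- **(a)** $\Omega$ is $\mathbb R^d$ or a bounded open convex set. The density $f$ is continuous and strictly positive on $\overline\Omega$, and vanishes elsewhere.
- **(b)** $\mathbb E|Z|^2<\infty$, and $Q$ gives zero mass to every affine hyperplane.

#### 1.1.1 Critical noise

Near a typical point, and in units of $\sigma$, the data look like a Poisson process $\mathcal X$ of some intensity $\lambda$ whose points $u$ carry i.i.d. marks $Z_u\sim Q$. Call this marked process $\omega$, and put $y_u=u+Z_u$. Each point appears twice: as a *row* $x$, which is an initial position, and as a *column* $u$, which stands for $y_u$. The edge $(x,u)$ has length $|x-y_u|$ and cost $c(x,u)=|x-y_u|^2$.

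A *plan* is a doubly stochastic matrix $m(x,u)$ that is a measurable, translation-covariant function of $\omega$. With $\mathbb E^0$ the Palm expectation, its cost and overlap are
$$C(m)=\mathbb E^0\sum_x m(x,0)\,c(x,0),\qquad \operatorname{ov}(m)=\mathbb E^0\,m(0,0).$$
A plan is *optimal* if it minimizes $C$. A stationary matching or fractional matching that uses extra randomness gives a plan of the same cost, by conditional expectation.

**Theorem 1.1 (Uniqueness in infinite volume (proof in §4)).** *Let $d\ge2$ and $\lambda>0$, and let $Q$ satisfy (b). There is exactly one optimal plan $m^*$. Its entries lie in $\{0,\frac12,1\}$, and the entries equal to $\frac12$, if there are any, form a single bi-infinite path. Consequently, the joint law of $\omega$ and a stationary matching of minimal cost is unique.*

For $b\in\mathbb R^d$, apply the theorem with noise $Z+b$ and set
$$e(\lambda,b)=1-\operatorname{ov}(m^*),\qquad H(\lambda,b)=\mathbb E|Z+b|^2-C(m^*).$$
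Thus $e$ is the error rate, and $H$ is the cost saved relative to the planted matching. Both are continuous, and $H$ is convex in $b$ (Lemma 5.1).

**Theorem 1.2 (Limiting error of LSS (proof in §5)).** *Under Model FD, suppose $n\sigma^d\to\rho\in(0,\infty)$. The functional*
$$\mathcal I(U)=\int_\Omega f(x)\,H\big(\rho f(x),\nabla U(x)\big)\,dx$$
*has a minimizer in $W^{1,1}_{\rm loc}(\Omega)$. For any minimizer $U$,*
$$\frac{d_H(\hat\pi,\pi^\star)}{n}\longrightarrow\mathcal E(\rho):=\int_\Omega f(x)\,e\big(\rho f(x),\nabla U(x)\big)\,dx\quad\text{in probability.}$$
*If $Q$ is symmetric, one may take $U=0$.*

The drift $\nabla U$ is a Lagrange multiplier. It enforces that a permutation carries no net mass into any region. The limit is characterized variationally, and we do not obtain a closed form.

#### 1.1.2 Low and high noise

Let $v_d$ be the volume of the unit ball, and put
$$\tau=2^{-d}v_d\,\mathbb E|Z_1-Z_2|^d\int f^2 .$$

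**Theorem 1.3 (The remaining regimes (proof in §6)).** *Fix $d\ge2$.*

1. *Let $f$ be any bounded density, let $Q$ be any law, and suppose $n\sigma^d\to0$. Then $\mathbb E\,d_H(\hat\pi,\pi^\star)/(n^2\sigma^d)\to\tau$. The limit is finite exactly when $\mathbb E|Z|^d<\infty$.*
2. *Under Model FD, if $n\sigma^d\to\infty$, then $d_H(\hat\pi,\pi^\star)/n\to1$ in probability.*

Part 1 proves the conjecture in [SO26, §2.2] that $\tau$ is sharp. That section also asks for the minimal tail assumption, and expects a finite $d$-th moment to be insufficient. For $d\ge2$ it is sufficient.

### 1.2 Comparison with earlier work

**Remark 1.4.** Fan, Wee and Yang [FWY26] study the critical regime for the Bayesian posterior in dimension one. Our object is the optimizer in dimensions $d\ge2$, and the cost need not be the log-likelihood. Passing to an infinite optimization problem follows Aldous [Ald01]. For unplanted points, Huesmann and Sturm [HS13] proved uniqueness of the optimal transport from Lebesgue measure to a Poisson process. Holroyd, Janson and Wästlund [HJW22] studied locally minimal matchings of Poisson processes, mainly on the line.

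**Remark 1.5.** The result closest to Theorem 1.1 is that of Krishnan and Ray [KR24] for the monomer–dimer model on $\mathbb Z^d$. Following Newman and Stein [NS01], they superimpose two ground states and cut the resulting bi-infinite paths with monomers. Perfect matchings have no monomers, so we argue differently. Section 4.3 adapts the fluctuation argument of Aizenman and Wehr [AW90]. Here a macroscopic region can be flipped at a cost of order its diameter, so the argument works in all dimensions $d\ge2$. Our relaxed box problem is a boundary functional as in [BB13]. Section 5 follows the pattern of convex stochastic homogenization [DM86].

### 1.3 Organization

Section 2 gives examples, and Section 3 collects facts about plans. Sections 4, 5 and 6 prove Theorems 1.1, 1.2 and 1.3. Section 7 lists open problems.

### 1.4 Notation

We assume $\pi^\star=\mathrm{Id}$, which does not change the law of the error. For a covariant function $g$ of an edge, the mass transport principle gives
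$$\langle g\rangle:=\mathbb E^0\sum_xg(x,0)=\mathbb E^0\sum_ug(0,u).$$
Constants $C$ may change from line to line, and "w.h.p." means with probability tending to one. In Sections 3 and 4 we take $\lambda=1$, since rescaling only changes $Q$.

## 2 Examples

**Symmetric noise.** Here $\mathcal E(\rho)=\int f\,e(\rho f,0)$. This gives the limiting error of the maximum likelihood estimator in the Gaussian model of [KNW22]. It also covers Laplace noise, and the uniform and spherical noise simulated in [SO26].

**Uniform positions.** Let $f$ be uniform on $\Omega$, let $\lambda=\rho/|\Omega|$, and let $b_*$ minimize $H(\lambda,\cdot)$. Then $U(x)=b_*\cdot x$ minimizes $\mathcal I$, so $\mathcal E(\rho)=e(\lambda,b_*)$.

**Shape of the curve.** Theorems 1.2 and 1.3 hold along every sequence $\sigma_n$ with the stated limit. A diagonal argument therefore shows that $\mathcal E$ is continuous and tends to $1$ as $\rho\to\infty$. If $f$ is bounded and $\mathbb E|Z|^d<\infty$, it also gives $\mathcal E(\rho)\sim\tau\rho$ as $\rho\to0$. In particular, the error has no jump at any noise level.

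## 3 Optimal plans

### 3.1 Compactness and finite boxes

**Lemma 3.1.** *Let $m_k\ge0$ be covariant matrices with row and column sums at most one. Suppose $\langle m_k\rangle\to1$ and $\sup_kC(m_k)<\infty$. Then there is a plan $m$ such that, along a subsequence, $\langle m_kg\rangle\to\langle mg\rangle$ for every bounded covariant $g$, and $C(m)\le\liminf C(m_k)$.*

*Proof.* The map $g\mapsto\langle g\rangle$ is integration against a $\sigma$-finite measure, which is finite on $\{c\le t\}$. Take a weak-* limit in $L^\infty$ of this measure. The bound $\langle m_k\mathbf 1_{c>t}\rangle\le C/t$ gives convergence for all bounded $g$. The row and column inequalities pass to the limit, and become equalities because $\langle m\rangle=1$. The cost bound follows by truncating $c$. ∎

The planted matching has finite cost, so optimal plans exist. Let $c_*$ be their cost.

An *assignment in a cube $B$* sends each column $u\in B$ either to a row in $B$, injectively, or to an arbitrary point of $\overline{B^c}$. Write $\operatorname{cost}(\pi)=\sum_u|\pi(u)-y_u|^2$, and let $\operatorname{fix}(\pi)$ count the $u$ with $\pi(u)=u$.

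Fix $\vartheta\in\mathbb R$, and tile space by cubes of side $K$ with a uniform random offset. In each tile $B$, let $\pi_B$ minimize $\operatorname{cost}-\vartheta\operatorname{fix}$. Let $m_K(x,u)$ be the probability, given $\omega$, that $u$ is sent to the row $x$ inside its own tile.

**Lemma 3.2.** *The value $K^{-d}\,\mathbb E[\operatorname{cost}(\pi_B)-\vartheta\operatorname{fix}(\pi_B)]$, for a fixed cube $B$ of side $K$, is at most $\min_m[C(m)-\vartheta\operatorname{ov}(m)]$ and converges to it as $K\to\infty$. Moreover $\langle m_K\rangle\to1$, and every limit point of $m_K$ attains the minimum.*

*Proof.* Restrict a plan to $B$, sending the mass that leaves $B$ to the nearest outside point. By Birkhoff's theorem the result is a convex combination of assignments. This proves the upper bound, and shows that the expected cost per column is bounded. A column sent outside either has $y_u$ within $\sqrt K$ of $B^c$ or pays at least $K$. Hence $\langle m_K\rangle\to1$, and Lemma 3.1 gives the rest. ∎

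### 3.2 Fractional edges

**Lemma 3.3.** *Let $m$ be optimal, and let $T=\{0<m<1\}$. Almost surely:*

1. *No modification of finitely many entries that keeps $m$ doubly stochastic lowers the cost.*
2. *The components of $T$ are bi-infinite paths.*

*Moreover, replacing the entries on $T$ by $\frac12$ gives an optimal plan $m^\circ$.*

*Proof.* If 1 fails, then for large $K$ an improvement exists inside a cube of side $K$ with positive probability. Making the best such improvement in every tile lowers $C(m)$.

The alternating sum of costs around a cycle is a nonconstant affine function of any one mark on it. By (b), it is almost surely nonzero for all cycles. So $T$ is a forest, by 1. Counting inside large cubes shows that a stationary forest has mean degree at most two (compare [BLPS99]). Every vertex of $T$ has degree at least two, which proves 2.

Along each path the entries alternate between some $t$ and $1-t$. Let $\theta_\epsilon$ equal $m^\circ-m$ on the paths with $\epsilon<t<1-\epsilon$, and zero elsewhere. Both $m\pm\epsilon\theta_\epsilon$ are plans, so $\langle\theta_\epsilon c\rangle=0$. Thus $m+\theta_\epsilon$ is optimal. Let $\epsilon\to0$ and use Fatou's lemma. ∎

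### 3.3 Chains

Given $\ell:\mathcal X\to[0,\infty)$, put
$$\kappa(x,x')=|x-x'|\,\big(1+|x-x'|+2\ell(x)+2\ell(x')\big).$$
Let $x_0,\dots,x_k$ be distinct rows. Suppose a map from columns to rows uses $x_0$ twice, does not use $x_k$, and uses the other $x_i$ once, by edges of length at most $\ell(x_i)$. Moving one column from $x_i$ to $x_{i+1}$ for each $i<k$ removes both defects. We call this *repairing along the chain*. The increase in cost and the total distance moved are each at most $\sum_i\kappa(x_i,x_{i+1})$.

For $z\in\mathbb Z^d$, let $\xi(z)$ be the nearest point of $\mathcal X$. Put
$$D(z)=1+|\xi(z)-z|,\qquad w(z)=D(z)\big(D(z)+\ell(\xi(z))\big).$$

**Lemma 3.4.** *Let $\mathcal X$ be any nonempty locally finite set. Suppose $|\phi(x)-\phi(x')|\le\kappa(x,x')$ on $\mathcal X$, and let $\Phi=\phi\circ\xi$. Then, for neighbours $z,z'$, points $x\in\mathcal X$ and finite $A\subset\mathbb Z^d$,*
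$$|\Phi(z)-\Phi(z')|\le C\big(w(z)+w(z')\big),\qquad|\phi(x)-\Phi(\lfloor x\rfloor)|\le C\big(w(\lfloor x\rfloor)+\ell(x)\big),$$
$$\sum_{z\in A}w(z)^{3/2}\le C\sum_{x\in\xi(A)}\ell(x)^2+C\sum_{z\in A}D(z)^{3d+9}.$$

*Proof.* The first two bounds follow from $|\xi(z)-\xi(z')|\le2(D(z)\wedge D(z'))$ and $|x-\xi(\lfloor x\rfloor)|\le2\sqrt d$. For the third, Young's inequality gives $(D\ell)^{3/2}\le\ell^2D^{-d-1}+D^{3d+9}$. Finally, $\sum_{z:\xi(z)=x}D(z)^{-d-1}\le C$ for each $x$. ∎

## 4 Uniqueness of the optimal plan

Both parts of the proof resample a few marks without changing the local appearance of an optimal plan. Such a resampling has almost no effect on the plan's expected cost, but it changes the alternating sums along fractional paths.

### 4.1 Switches

Let $\Pi(u)=(\Pi_1(u),\Pi_2(u))$ be a pair of rows attached covariantly to each column, with $\mathbb E^0|\Pi_i(0)|^2<\infty$. Give each column an independent spare mark $Z'_u\sim Q$. Let $\omega^u$ be $\omega$ with $Z_u$ replaced by $Z_u'$.

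For $r\ge1$, call $u$ an *$r$-switch for $\Pi$* if $\Pi(u)$ takes the same value $(x,x')$ in $\omega$ and in $\omega^u$, and
$$|x-u|,\ |x'-u|,\ |Z_u|,\ |Z_u'|\le r,\qquad|(Z_u-Z_u')\cdot(x-x')|\ge1/r .$$
Let $q_r(u)$ be the probability of this event given $\omega$.

Given $\eta>0$, martingale convergence provides a radius $R$ and a rule $\Pi^R(u)$ with $\mathbb P^0(\Pi^R(0)\ne\Pi(0))\le\eta$ that depends only on the marked points within distance $R$ of $u$. *Select* each column independently with probability $p$.

- A column is *active* if it is selected, no other selected column lies within distance $R$, and it is an $r$-switch for $\Pi^R$.
- An active column is *faithful* if $\Pi^R(u)=\Pi(u)$ in $\omega$.

**Lemma 4.1.**

1. *Almost surely, $q_r(u)$ increases to a positive limit as $r\to\infty$ whenever $\Pi_1(u)\ne\Pi_2(u)$.*
2. *Exchanging $Z_u$ and $Z_u'$ at active columns changes neither the set of active columns nor the values of $\Pi^R$ on it. Given the unordered pairs $\{Z_u,Z'_u\}$ at active columns and all the other data, the orders of these pairs are independent and uniform.*
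3. *The selected $r$-switches for $\Pi$ that are not faithful have intensity at most $p(2\eta+pv_dR^d)$. Also*
$$\mathbb E^0\big[\mathbf 1\{0\text{ is active and not faithful}\}\,(r+|\Pi_1(0)|+|\Pi_2(0)|)\big]\le C_rp\sqrt\eta,\tag{4.1}$$
*where $C_r$ does not depend on $\eta$, $R$ or $p$.*

*Proof.* With all other data fixed, $\Pi(u)$ takes countably many values as $Z_u$ varies. The realized value therefore almost surely has positive conditional probability. By (b), $(Z_u-Z'_u)\cdot(x-x')\ne0$ almost surely. This proves 1.

The definition of a switch is symmetric in $Z_u$ and $Z'_u$, and $\Pi^R$ at an isolated selected column sees no other selected column. This proves 2.

A selected switch is faithful unless another selected column is near it, or $\Pi^R\neq\Pi$ in $\omega$ or $\omega^u$. This gives the first bound in 3. Selection is independent of the marks, so Cauchy–Schwarz gives (4.1). ∎

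### 4.2 There is at most one fractional path

**Lemma 4.2.** *Let $(V,E)$ be a finite multigraph with oriented edges and $\frac32|V|\le|E|\le2|V|$. There are a set $E'\subset E$ with $|E'|\ge|V|/100$ and an odd map $\epsilon\mapsto\theta^\epsilon$ from $\{\pm1\}^{E'}$ to circulations, such that $\|\theta^\epsilon\|_\infty\le1$ and $\epsilon_\gamma\theta^\epsilon_\gamma\ge\frac12$ for all $\gamma\in E'$.*

*Proof.* There are at least $2^{|E|-|V|}\ge2^{|E|/4}$ subgraphs with all degrees even. Each is the support of a circulation $\psi$ with values in $\{0,\pm1\}$. Such a circulation is determined by the two sets $\{\psi=1\}$ and $\{-\psi=1\}$. Hence the family of all sets $\{\psi=1\}$ has at least $2^{|E|/8}$ members.

The Sauer–Shelah lemma [Sau72] states that a family with more than $\sum_{i<k}\binom{|E|}i$ members shatters a set of size $k$. The binary entropy of $1/100$ is below $1/8$, so our family shatters a set $E'$ with $|E'|\ge|E|/100$. Choose $\psi^\epsilon$ with $\{\psi^\epsilon=1\}\cap E'=\{\epsilon=1\}$, and put $\theta^\epsilon=(\psi^\epsilon-\psi^{-\epsilon})/2$. ∎

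**Proposition 4.3.** *The fractional edges of an optimal plan almost surely form at most one path.*

*Proof.* Suppose $T$ has two or more paths with positive probability. By Lemma 3.3 we may assume $m=\frac12$ on $T$. Let $\Pi(u)$ list the two rows used by $u$ in lexicographic order, repeating the row if there is only one. We fix parameters in the order $r,J,\eta,R,p$.

*Step 1: rungs.* A *start* is a row on $T$ together with a direction along its path. Let $u_1,u_2,\dots$ be the columns met from a start. Advancing to the next row is a covariant bijection of starts, so it preserves their Palm measure.

Call a row on $T$ *$r$-regular* if its two edges have length at most $r$ and, in both directions,
$$\sum_{i\le k}q_r(u_i)\ge k/r\qquad\text{for all }k\ge r.$$
By the ergodic theorem and Lemma 4.1(1), every row on $T$ is $r$-regular for all large $r$.

A *rung* is a pair of $r$-regular rows that lie on different paths and are at distance at most $r$. Fix $r$ so that rungs occur. Resolving conflicts with i.i.d. labels, choose a stationary family of disjoint rungs with intensity $\beta>0$.

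*Step 2: segments.* Let $J\ge100$ and $k=\lceil2rJ/p\rceil$. Retain each rung independently with probability $\nu=1/(100k)$. By Poincaré recurrence, the retained rungs cut the paths they meet into finite *segments*. A segment is *rich* if it contains at least $J$ faithful columns. For a typical start on a retained rung, we have three estimates.

- Given $\omega$, the number of selected $r$-switches among $u_1,\dots,u_k$ is a sum of independent Bernoulli variables with mean at least $2J$. It is below $J$ with probability at most $2/J$.
- Each column is among the first $k$ columns of at most $2k$ starts. By mass transport, one of these selected switches fails to be faithful with probability at most $2kp(2\eta+pv_dR^d)/(4\beta)$. Since $kp\le3rJ$, this is below $1/100$ when $\eta$, and then $p$, are small.
- No other row on this path belongs to the starting rung. So one of the next $k$ rows lies on a retained rung with probability at most $k\nu=1/100$.

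Thus the segment is rich with probability at least $0.9$. A rung has four starts and a segment has two, so rich segments have intensity at least $1.8\beta\nu$.

Tile space by cubes of side $K$ with a random offset. In each tile form a multigraph $(V,E)$. Its vertices are the retained rungs in the tile, and its edges are the rich segments in the tile that join them. Then $|E|\le2|V|$ and $\mathbb E|V|\le\beta\nu K^d$. For large $K$, also $\mathbb E|E|\ge1.7\beta\nu K^d$.

Call the tile *good* if $|E|\ge\frac32|V|$. Since $|E|-\frac32|V|\le\frac12|V|\mathbf 1_{\rm good}$,
$$\mathbb E\big[|V|\mathbf 1_{\rm good}\big]\ge0.4\,\beta\nu K^d.\tag{4.2}$$

*Step 3: resampling.* At each active column, exchange $Z_u$ and $Z_u'$ according to a fresh fair coin. By Lemma 4.1(2), the resulting configuration $\tilde\omega$ has the law of $\omega$. Evaluating the matrix $m(\omega)$ with the costs of $\tilde\omega$ changes its cost by
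$$\tfrac12\,\mathbb E^0\Big[\mathbf 1\{0\text{ active}\}\big(|Z_0'|^2-|Z_0|^2-(Z_0'-Z_0)\cdot(\Pi_1+\Pi_2)\big)\Big].$$
With $\Pi^R$ in place of $\Pi$, the integrand changes sign under the exchange, so its mean is zero. By (4.1), the change is at most $C_r'p\sqrt\eta$.

*Step 4: improving the plan.* Condition on everything except the coins. For an oriented segment $\gamma=(x_0,u_1,x_1,\dots,u_l,x_l)$, let
$$h_\gamma=\sum_i\big(\mathbf 1_{(x_i,u_i)}-\mathbf 1_{(x_{i-1},u_i)}\big).$$
Its cost in $\tilde\omega$ is a constant plus
$$G_\gamma=\sum_{u_i\text{ active}}\pm(Z_{u_i}-Z'_{u_i})\cdot(x_i-x_{i-1}),$$
with independent fair signs. The $G_\gamma$ are independent and symmetric. For a rich segment, Khintchine's inequality gives $\mathbb E|G_\gamma|\ge\sqrt{J/2}/r$.

In each good tile, apply Lemma 4.2 with $\epsilon_\gamma=-\operatorname{sign}G_\gamma$, breaking ties at random. Add $\frac12\sum_\gamma\theta^\epsilon_\gamma h_\gamma$ to $m$. The entries stay nonnegative and the column sums are unchanged. Row sums change only on rungs, and the two changes on a rung cancel because $\theta^\epsilon$ is a circulation.

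Move the excess mass, which is at most one, from one row of the rung to the other. The moved mass lies on edges of length at most $4r$, so this costs at most $16r^2$ per rung.

Each $\theta_\gamma^\epsilon$ has mean zero, and is independent of $G_\gamma$ when $\gamma\notin E'$. The expected change in cost in a good tile is therefore at most
$$16r^2|V|-\frac14\sum_{\gamma\in E'}\mathbb E|G_\gamma|\le|V|\Big(16r^2-\frac{\sqrt{J/2}}{400r}\Big).$$
Fix $J$ so that this is at most $-|V|$. By (4.2), we have built a stationary fractional matching of $\tilde\omega$ with cost at most
$$c_*+C_r'p\sqrt\eta-0.4\,\beta\nu .$$
Since $\nu\ge p/(300rJ)$, this is below $c_*$ for small $\eta$, a contradiction. ∎

### 4.3 Proof of Theorem 1.1

Suppose $m_1\ne m_2$ are optimal. By Proposition 4.3 and ergodicity, the fractional edges of $m=(m_1+m_2)/2$ form exactly one path $P$. The difference $m_1-m_2$ vanishes off $P$, and alternates along $P$ between $\pm\Delta$ for a constant $\Delta>0$. Hence
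$$M^\pm=m^\circ\pm\frac{m_1-m_2}{2\Delta}$$
are plans with entries in $\{0,1\}$. Their average is optimal, so both are optimal. Write $M^\pm(u)$ for the row assigned to $u$. Every optimal plan is supported on $M^+\cup M^-$, because its average with $m^\circ$ has only one fractional path.

We will compare the costs of enforcing $M^+$ and $M^-$ in a box of side $L$. Their difference is $O(L)$, but a small change of measure will move it by an arbitrarily large multiple of $L^{d/2}$.

*Step 1: two penalized problems.* Use the switches for $\Pi=(M^+,M^-)$. Fix $r$ such that $r$-switches have positive intensity $\alpha_0$, and put $\varepsilon=1/(24r^2)$. By Lemma 4.1(3), we can choose $\eta$ and then $p$ so that:

- active columns have intensity $\alpha\ge p\alpha_0/2$;
- the left side of (4.1) is at most $\varepsilon\alpha/8$.

Let $\Lambda=[0,L)^d$, with $L\to\infty$ through the integers. In Lemma 3.2 with $\vartheta=0$, let $B$ be the tile containing the origin. Its side $K=K(L)$ is chosen in Step 2. Let $S$ be the set of active columns in $\Lambda\cap B$, and let $N=|S|$. For $u\in S$, write $\Pi^R(u)=(t^+(u),t^-(u))$.

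For assignments $\pi$ in $B$, and a constant $A$ to be chosen, define
$$V^\pm(\pi)=\sum_{u\in S}|\pi(u)-t^\pm(u)|,\qquad F^\pm=\min_\pi\big[\operatorname{cost}(\pi)+AL^{1-d}\,V^\pm(\pi)\big].$$
Let $\pi^\pm$ be minimizers. Since $|t^+-t^-|\le2r$,
$$|F^--F^+|\le2rAL^{1-d}N.\tag{4.3}$$

*Step 2: for suitable $A$, w.h.p.*
$$V^\pm(\pi^\pm)\le\varepsilon\alpha L^d.\tag{4.4}$$

Choose $\delta>0$ less than half the intensity of rows on $P$, with $4r\delta\le\varepsilon\alpha/8$. List the rows of $P$ that lie in $\Lambda$ in their order along $P$. Let $I_1$ and $I_2$ be the first and the last $\lfloor\delta L^d\rfloor$ of them.

Let $\ell(x)$ be the larger length of the $M^+$ and $M^-$ edges at $x$. Let $\phi(x)$ be the infimum of the total $\kappa$-weight of chains from $I_1$ to $x$. We apply Lemma 3.4. W.h.p. $\xi(z)\in[-L,2L]^d$ for all lattice points $z\in\Lambda$. The ergodic theorem then bounds each of
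$$\sum_{z\in\Lambda}w(z)^{3/2},\qquad\sum_{x\in\Lambda}\ell(x),\qquad\sum_{z\in\Lambda}\big|\mathcal X\cap(z+[0,1)^d)\big|^3$$
by $CL^d$ w.h.p., with $C$ deterministic. The discrete Poincaré inequality in $\ell^{3/2}$ and Hölder's inequality give a number $s$ with
$$\sum_{x\in\mathcal X\cap\Lambda}|\phi(x)-s|\le CL^{d+1}.$$
Since $\phi=0$ on $I_1$, we get $|s|\le CL/\delta$. Hence w.h.p. some $a\in I_1$ and $a'\in I_2$ are joined by a chain of weight at most $C_0L$, with $C_0$ deterministic. Let $\gamma$ be the part of $P$ between $a$ and $a'$.

By Lemma 3.2, the limit points of $m_K$ are optimal, so $\langle m_K\mathbf 1_{M^+\cup M^-}\rangle\to1$. Choose $K(L)$ so large that w.h.p. the following holds: every vertex of $\Lambda$, of $\gamma$ and of the chain lies in $B$, and is covered by an edge of $\pi_B$ belonging to $M^+\cup M^-$. On the columns of $\gamma$, the assignment $\pi_B$ then agrees with $M^+$ or with $M^-$.

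In the first case put $\pi'=\pi_B$. In the second, change $\pi_B$ to $M^+$ on $\gamma$, and repair along the chain to obtain $\pi'$. The reverse change applied to $M^+$, followed by a repair along the same chain, cannot lower the cost, by Lemma 3.3(1). So the change on $\gamma$ costs at most $C_0L$. In both cases,
$$\operatorname{cost}(\pi')\le\operatorname{cost}(\pi_B)+2C_0L.$$

We now bound $V^+(\pi')$.

- Faithful columns on $\gamma$ contribute nothing before the repair.
- A faithful column off $\gamma$ is within $r$ of $\partial\Lambda$, or has $M^+(u)\in I_1\cup I_2$. There are at most $(2\delta+o(1))L^d$ such columns, and each contributes at most $2r$.
- Unfaithful columns contribute at most $(\varepsilon\alpha/8+o(1))L^d$, by the ergodic theorem.
- The repair adds at most $C_0L$.

Thus $V^+(\pi')\le\varepsilon\alpha L^d/2$ w.h.p. Comparing $\pi^+$ with $\pi'$ gives
$$V^+(\pi^+)\le V^+(\pi')+2C_0L^d/A.$$
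Take $A=4C_0/(\varepsilon\alpha)$. The same argument applies to $V^-$, proving (4.4).

*Step 3: biasing the switches.* For $u\in S$, label its two marks $Z_u^\pm$ so that
$$(Z_u^+-Z_u^-)\cdot(t^+(u)-t^-(u))\ge1/r .$$
Let $\mathbb P_h$ be the law under which, given all other data, each $u\in S$ independently uses $Z^+_u$ with probability $(1+h)/2$. By Lemma 4.1(2), $\mathbb P_0$ is the original law, and $S$ and $t^\pm$ do not depend on these choices.

Fix $\zeta>0$ and let $0\le h\le h_0:=\zeta L^{-d/2}$. Since $N$ is dominated by a Poisson variable of mean $L^d$,
$$\mathbb E\,(d\mathbb P_h/d\mathbb P_0)^4\le\mathbb E(1+7h^2)^N\le e^{7\zeta^2}.$$
Also,
$$V^\pm(\pi^\pm)\le V^\pm(\pi_B)\le2rN+\Big(N\sum_{u\in S}|\pi_B(u)-y_u|^2\Big)^{1/2}.$$
The last sum has mean at most $c_*L^d$, so $V^\pm(\pi^\pm)$ has $L^{3/2}$ norm $O(L^d)$. Hölder's inequality and (4.4) yield, uniformly in $h\le h_0$,
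$$\mathbb E_hV^\pm(\pi^\pm)\le(\varepsilon\alpha+o(1))L^d.\tag{4.5}$$

Put $G=F^--F^+$, and let $\partial_uG$ be its change when $Z_u$ goes from $Z_u^-$ to $Z_u^+$. Let $x^+$ be $\pi^+(u)$ computed with $Z_u=Z_u^-$. Let $x^-$ be $\pi^-(u)$ computed with $Z_u=Z_u^+$. Using each of these minimizers as a competitor at the other value of $Z_u$ gives
$$\tfrac12\partial_uG\ge(Z_u^+-Z_u^-)\cdot(x^+-x^-)\ge\frac1r-2r\big(|x^+-t^+(u)|+|x^--t^-(u)|\big).$$
For large $L$, each value of $Z_u$ has probability at least $1/3$. Hence, by (4.5),
$$\frac d{dh}\mathbb E_hG=\frac12\,\mathbb E_h\sum_{u\in S}\partial_uG\ge\frac{\mathbb EN}r-6r\,\mathbb E_h\big[V^+(\pi^+)+V^-(\pi^-)\big]\ge\frac{\alpha L^d}{3r}.$$
Integrating over $[0,h_0]$ and using (4.3),
$$\frac{\alpha\zeta L^{d/2}}{3r}\le\mathbb E_{h_0}G-\mathbb E_0G\le4rA\alpha L .$$
Since $d\ge2$, this is false for $\zeta>12r^2A$. The optimal plan is therefore unique.

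By Lemma 3.3 it equals its own half-integral version, and Proposition 4.3 describes its fractional edges. A stationary matching of minimal cost has conditional mean $m^*$ given $\omega$. It therefore equals $m^*$ off the fractional path. If that path exists, the matching takes each of its two alternations with conditional probability $\frac12$. ∎

## 5 The error at critical noise

Measure lengths in units of $\sigma$, so that the sample points are $X_j/\sigma$ and the displacements are $Z_j$. Define
$$\Gamma_n=\sum_j|Z_j|^2-\sigma^{-2}\sum_j|X_{\hat\pi(j)}-Y_j|^2,\qquad O_n=n-d_H(\hat\pi,\pi^\star).$$
We determine the saving $\Gamma_n$, and recover $O_n$ by perturbation.

### 5.1 The effective functional

For plans of finite cost at intensity $\lambda$, let
$$H_\vartheta(\lambda,b)=\max_m\Big\{\big\langle m\,[\,2(x-u)\cdot(Z_u+b)-|x-u|^2\,]\big\rangle+\vartheta\operatorname{ov}(m)\Big\}.$$
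Then $H_0=H$ and $|H_\vartheta-H|\le|\vartheta|$.

**Lemma 5.1.** *The functions $H_\vartheta$ and $e$ are continuous in $(\lambda,b)$, and $H$ is convex in $b$. For a locally bounded constant $C_\lambda$,*
$$\max\{0,\tfrac12|b|^2-C_\lambda\}\le H(\lambda,b)\le\mathbb E|Z+b|^2 .$$
*As $\vartheta\to0$, we have $H_\vartheta=H+\vartheta(1-e)+o(\vartheta)$ pointwise.*

*Proof.* The function $H$ is a supremum of affine functions of $b$. The planted matching gives $H\ge0$, and costs are nonnegative.

For the quadratic lower bound, divide space into randomly shifted tubes of unit square cross-section parallel to $b$. Assign each column to its $\lfloor\lambda|b|\rfloor$-th successor in its tube. The longitudinal displacement is a Gamma variable. Hence this matching has cost at most $2\mathbb E|Z|^2+2(d+\lambda^{-2}+|b|/\lambda)$ for the noise $Z+b$.

After rescaling to intensity one, the set of plans does not depend on $(\lambda,b)$. The square root of the rescaled cost is locally Lipschitz in $(\lambda,b)$, uniformly in the plan. So $H_\vartheta$ is continuous. As the parameters converge and $\vartheta\to0$, every limit point of maximizers is optimal, by Lemma 3.1. It equals $m^*$ by Theorem 1.1. This gives the continuity of $e$ and the expansion. ∎

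### 5.2 Upper bound on the saving

**Proposition 5.2.** *If $\mathcal I(U)<\infty$ and $\vartheta\in\mathbb R$, then*
$$\frac{\Gamma_n+\vartheta O_n}n\le\int f\,H_\vartheta(\rho f,\nabla U)+o_p(1).$$

*Proof.* First let $U\in C_c^\infty(\mathbb R^d)$, and put $D_j=(X_{\hat\pi(j)}-X_j)/\sigma$. Optimality gives $\sum|D_j|^2\le4\sum|Z_j|^2$. Since $\sum_j[U(X_{\hat\pi(j)})-U(X_j)]=0$, Taylor's formula gives $\sum_j\nabla U(X_j)\cdot D_j=o_p(n)$.

Tile the rescaled space by cubes of side $K$. Let $b_j$ be the value of $\nabla U$ at the centre of the tile of $X_j$. Then also $\sum b_j\cdot D_j=o_p(n)$, so
$$\Gamma_n=\sum_j\big(|Z_j+b_j|^2-|D_j-Z_j-b_j|^2\big)+o_p(n).$$
The permutation $\hat\pi$ restricts to an assignment in each tile. Therefore $\Gamma_n+\vartheta O_n\le\sum_B\Psi_B+o_p(n)$. Here $\Psi_B$ is the maximum, over assignments in $B$ with noise $Z+b$, of
$$\sum_{u\in B}|Z_u+b|^2-\operatorname{cost}(\pi)+\vartheta\operatorname{fix}(\pi).$$

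Divide $\Psi_B$ equally among the points of $B$. These shares are uniformly integrable, since $|\Psi_B|\le\sum_{u\in B}(|Z_u+b|^2+|\vartheta|)$. Given the locations $x,x'$ of two tagged points, the other points in their tiles converge to independent Poisson samples of intensities $\rho f(x)$ and $\rho f(x')$. As in [PY03], it follows that
$$\frac1n\sum_B\Psi_B\to\int f\,H^K_\vartheta(\rho f,\nabla U)\quad\text{in probability},$$
where $H^K_\vartheta(\lambda,b)$ is the Poisson mean of $\Psi_B/(\lambda K^d)$. By Lemma 3.2, $H_\vartheta^K\to H_\vartheta$. Dominated convergence proves the claim for smooth $U$.

For general $U$, it suffices to find $U_k\in C_c^\infty(\mathbb R^d)$ with $\nabla U_k\to\nabla U$ almost everywhere in $\Omega$ and $\limsup\mathcal I(U_k)\le\mathcal I(U)$. This is enough because $H_\vartheta-H$ is bounded and continuous.

If $\Omega$ is bounded and convex, Lemma 5.1 gives $U\in W^{1,2}(\Omega)$, where smooth functions are dense.

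If $\Omega=\mathbb R^d$, first truncate $U$ at $\pm\Theta$. This increases $\mathcal I$ by at most $\mathbb E|Z|^2\int_{|U|\ge\Theta}f$. Next multiply by $(1-\delta)\chi$, where $\chi$ is a cutoff equal to one on the ball of radius $R$, with $|\nabla\chi|\le C/R$. By convexity, this increases the value of $H$ pointwise by at most
$$(1-\chi+2\delta)\,\mathbb E|Z|^2+C\Theta^2/(\delta R^2).$$
The resulting function has compact support and lies in $W^{1,2}$, so we can mollify it. Now let $R\to\infty$, $\delta\to0$ and $\Theta\to\infty$, in that order. ∎

### 5.3 Lower bound on the saving

**Proposition 5.3.** *The infimum of $\mathcal I$ is attained, and $\Gamma_n/n\to\min\mathcal I$ in probability.*

*Proof.* By linear programming duality, there are potentials with $\phi(x)-\psi(u)\le c(x,u)$ on the rescaled sample, with equality on $\hat\pi$. Put $s_u=|Z_u|^2-\phi(u)+\psi(u)$. Then
$$s_u\ge0,\qquad\sum_us_u=\Gamma_n,\qquad s_u\ge|Z_u|^2-c(x,u)+\phi(x)-\phi(u).\tag{5.1}$$
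Let $\ell(x)$ be the length of the $\hat\pi$-edge at $x$. Then $|\phi(x)-\phi(x')|\le\kappa(x,x')$ and $\sum\ell(x)^2\le\sum|Z_j|^2$.

*Step 1: a limiting potential.* Let $\Lambda\subset\Omega$ be a closed cube with rational corners, and let $\lambda<\rho\min_\Lambda f$ be positive and rational. By thinning, we can couple the rescaled sample with a marked Poisson process $\omega$ of intensity $\lambda$, so that w.h.p. the sample contains $\omega\cap(\Lambda/\sigma)$.

We use only countably many laws of large numbers for these processes, each valid in probability. Given any subsequence, pass to a further one along which they all hold almost surely. Arrange also that $\limsup\Gamma_n/n\le\inf\mathcal I$ almost surely, by Proposition 5.2. Fix such a realization, and a subsequence attaining $\liminf\Gamma_n/n$.

Apply Lemma 3.4 to the sample, and put $U_n(z)=\frac\sigma2\Phi(\lfloor z/\sigma\rfloor)$. The Poisson subsamples control the sums of powers of $D$. So the difference quotients of $U_n$ at mesh $\sigma$ are bounded in $L^{3/2}$ on compact subsets of $\Omega$. Add a common constant to $\phi$ and $\psi$, and extract again. By the discrete Poincaré and Rellich theorems,
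$$U_n\to U\quad\text{in }L^{3/2}_{\rm loc}(\Omega),\qquad U\in W^{1,3/2}_{\rm loc}(\Omega).$$
Lemma 3.4 and Hölder's inequality also give, for every continuous $g$,
$$\limsup\ \sigma^d\sum_{x\in\omega\cap\Lambda/\sigma}\big|\tfrac\sigma2\phi(x)-g(\sigma x)\big|\le C\|U-g\|_{L^{3/2}(\Lambda)}.\tag{5.2}$$

*Step 2: testing against a plan.* Fix a rational $b$, and let $m$ be the optimal plan of $\omega$ for the noise $Z+b$. Fix a smooth cutoff $0\le\chi\le1$ supported in the interior of $\Lambda$, taken from a countable dense family. For an integer $\Theta$, let $\tilde\phi$ be $\phi$ truncated at $\pm2\Theta/\sigma$, and let $\tilde U$ be $U$ truncated at $\pm\Theta$.

Since $\tilde\phi(x)-\tilde\phi(u)\le(\phi(x)-\phi(u))^+$, (5.1) implies
$$s_u\ge|Z_u|^2\,\mathbf 1\{\text{neither }\phi(x)\text{ nor }\phi(u)\text{ is truncated}\}-c(x,u)+\tilde\phi(x)-\tilde\phi(u).$$
Multiply by $\sigma^d\chi(\sigma u)m(x,u)$, and sum over $x,u\in\omega\cap\Lambda/\sigma$. The left side is at most $\sigma^d\sum_{u\in\Lambda/\sigma}s_u$.

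By (5.2), at most $C\sigma^{-d}/\Theta$ points are truncated. Using the integrability of $|Z|^2$, the first two terms on the right contribute at least
$$\lambda\,\langle m(|Z_u|^2-c)\rangle\int\chi-o_\Theta(1)$$
in the limit, where $o_\Theta(1)\to0$ as $\Theta\to\infty$.

For the last two terms, extend $\tilde\phi$ by zero outside $\Lambda/\sigma$, and sum over all $x,u\in\omega$. The added pairs have $|x-u|$ of order at least $1/\sigma$. Their total mass is $o(\sigma^{2-d})$, so their contribution is negligible. Put $j(x)=\sum_um(x,u)(x-u)$. Double stochasticity and Taylor's formula turn the sum into
$$\sigma^d\sum_x\tilde\phi(x)\sum_um(x,u)\big(\chi(\sigma u)-\chi(\sigma x)\big)=-\sigma^d\sum_x\sigma\tilde\phi(x)\,\nabla\chi(\sigma x)\cdot j(x)+o(1).$$

The field $j$ is stationary and square integrable, with Palm mean $\bar j=\langle m(x-u)\rangle$. By (5.2) and Cauchy–Schwarz, we may replace the bounded function $\frac\sigma2\tilde\phi$ by a continuous approximation of $\tilde U$, with an arbitrarily small error. The ergodic theorem then shows that the sum converges to
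$$-2\lambda\int\tilde U\,\nabla\chi\cdot\bar j=2\lambda\int\chi\,\nabla\tilde U\cdot\bar j .$$

Let $\Theta\to\infty$ and $\chi\uparrow\mathbf 1_\Lambda$. Then let $b$ approach the average $b_\Lambda$ of $\nabla U$ over $\Lambda$, noting that $\bar j$ stays bounded. We obtain
$$\liminf\ \sigma^d\sum_{u\in\Lambda/\sigma}s_u\ge\lambda\,|\Lambda|\,H(\lambda,b_\Lambda).$$

*Step 3: summation.* Sum this over the dyadic cubes of one generation that are contained in $\Omega$, and refine the generation. Almost everywhere $b_\Lambda\to\nabla U$, and we can let $\lambda\to\rho f$. Since $s_u\ge0$ and $H\ge0$, Fatou's lemma gives $\liminf\Gamma_n/n\ge\mathcal I(U)$.

Together with $\limsup\Gamma_n/n\le\inf\mathcal I$, this shows that $U$ is a minimizer and proves the convergence. ∎

### 5.4 Proof of Theorem 1.2

Let $U$ be any minimizer. Propositions 5.2 and 5.3 give
$$\vartheta\,\frac{O_n}n\le\int f\,(H_\vartheta-H)(\rho f,\nabla U)+o_p(1).$$
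Divide by $|\vartheta|$, and let $\vartheta\to0$ from each side. By Lemma 5.1 and dominated convergence,
$$\frac{O_n}n\to\int f\,\big(1-e(\rho f,\nabla U)\big)\quad\text{in probability.}$$
If $Q$ is symmetric, reflection shows that the convex function $H(\lambda,\cdot)$ is even. So $U=0$ is a minimizer. ∎

## 6 Low and high noise

*Proof of Theorem 1.3(1).* First assume $\mathbb E|Z|^d<\infty$. Put $\rho_n=n\sigma^d$ and $V_i=n(2\sigma|Z_i|)^d$. For fixed $\delta>0$, dominated convergence gives
$$\mathbb E[V_1;V_1>\delta/2]=o(\rho_n),\qquad\mathbb E(V_1\wedge\delta)^2=o(\rho_n).\tag{6.1}$$

*Cycles of length at least three.* A cycle of $\hat\pi$ of length $t$ must be augmenting. Its increments $\Delta_k=X_{i_{k+1}}-X_{i_k}$ therefore satisfy $\sum|\Delta_k|^2\le4\sigma^2\sum|Z_{i_k}|^2$. Let $r^2$ be the mean of the $|\Delta_k|^2$, and let $\bar V$ be the mean of the $V_i$ on the cycle. Since $d\ge2$, Jensen's inequality gives $nr^d\le\bar V$.

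For a fixed cycle, the first $t-1$ increments have a joint density bounded by $\|f\|_\infty^{t-1}$, as in [SO26]. The formula for the volume of a ball gives
$$\mathbb P(nr^d\le v)\le(C_1v/n)^{t-1},$$
with $C_1$ independent of $t$. Put $\delta=1/(2C_1)$.

If $nr^d>\delta$, the sum of $V_i\mathbf 1\{V_i>\delta/2\}$ over the cycle is at least $\delta t/2$. The cycles of $\hat\pi$ are disjoint. By (6.1), the cycles of this kind have expected total length $o(n\rho_n)$.

The other cycles of length $t\ge3$ have expected total length at most
$$n\sum_{t\ge3}\mathbb E\big(C_1(\bar V\wedge\delta)\big)^{t-1}\le nC_1^2\sum_{t\ge3}2^{3-t}\,t\,\mathbb E(V_1\wedge\delta)^2=o(n\rho_n).$$

*Pairs.* The pair $\{1,2\}$ is augmenting exactly when $X_1-X_2$ lies in the ball with diameter $[0,\sigma(Z_2-Z_1)]$. Ties have probability zero. The density of $X_1-X_2$ is bounded and continuous, with value $\int f^2$ at zero. So the expected number of augmenting pairs is $(\tau/2+o(1))n\rho_n$. This proves the upper bound.

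Conditioning on the shared point, the expected number of augmenting pairs that meet another one is at most
$$Cn\,\mathbb E\big[(V_1+V_2)\min(1,V_1+\rho_n)\big]=o(n\rho_n).$$
Each remaining augmenting pair contains a mistake, since otherwise a swap would improve $\hat\pi$. It is therefore either a 2-cycle of $\hat\pi$, or it contains an index lying on a longer cycle. The second case contributes $o(n\rho_n)$ in expectation. This proves the lower bound.

If $\mathbb E|Z|^d=\infty$, count disjoint augmenting pairs among the indices with $|Z_i|\le A$ in the same way. Each contains a mistake. Letting $A\to\infty$ shows that the ratio diverges. ∎

*Proof of Theorem 1.3(2).* Choose $h\ll\sigma\wedge1$ with $nh^d\to\infty$, and tile space by cubes of side $h$. Consider the cube containing $X_1$, and rescale the positions in it to points $W_i\in[0,1]^d$. The empirical law of the pairs $(W_i,Z_i)$ converges in probability to $\mathrm{Unif}\otimes Q$.

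Two correctly matched indices do not form a strictly augmenting pair, so
$$(W_i-W_j)\cdot(Z_i-Z_j)\ge-dh/\sigma .$$
Any weak limit of the part carried by correct indices is thus dominated by $\mathrm{Unif}\otimes Q$ and has monotone support. A monotone set contains at most one point above almost every position [AA99]. Since $Q$ has no atoms, this limit is zero.

Hence the fraction of correct indices in the cube tends to zero in probability. By exchangeability, its expectation is $\mathbb P(\hat\pi(1)=1)$. ∎

## 7 Future work

**Direction 7.1.** We have not excluded the single fractional path in Theorem 1.1. It does not affect the limiting error. Excluding it would show that the infinite-volume estimator is a deterministic function of the points.

**Direction 7.2.** Theorem 1.2 does not cover noise that charges a hyperplane, such as the Rademacher example in [SO26]. One would need switches that move both points of a planted pair.

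**Direction 7.3.** For skewed noise and non-uniform $f$, determine when the minimizer of $\mathcal I$ corresponds to a nonzero macroscopic circulation of mistakes.

## References

[AA99] G. Alberti and L. Ambrosio. A geometrical approach to monotone functions in $\mathbb R^n$. *Math. Z.* 230 (1999).

[Ald01] D. Aldous. The $\zeta(2)$ limit in the random assignment problem. *Random Structures Algorithms* 18 (2001).

[AW90] M. Aizenman and J. Wehr. Rounding effects of quenched randomness on first-order phase transitions. *Comm. Math. Phys.* 130 (1990).

[BB13] F. Barthe and C. Bordenave. Combinatorial optimization over two random point sets. *Séminaire de Probabilités XLV* (2013).

[BLPS99] I. Benjamini, R. Lyons, Y. Peres and O. Schramm. Group-invariant percolation on graphs. *Geom. Funct. Anal.* 9 (1999).

[CKK+10] M. Chertkov, L. Kroc, F. Krzakala, M. Vergassola and L. Zdeborová. Inference in particle tracking experiments by passing messages between images. *PNAS* 107 (2010).

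[DM86] G. Dal Maso and L. Modica. Nonlinear stochastic homogenization and ergodic theory. *J. Reine Angew. Math.* 368 (1986).

[FWY26] Z. Fan, T. L. H. Wee and K. Y. Yang. Bayesian inference of planted matchings: local posterior approximation and infinite-volume limit. arXiv:2603.08542.

[HJW22] A. E. Holroyd, S. Janson and J. Wästlund. Minimal matchings of point processes. *Probab. Theory Related Fields* 184 (2022).

[HS13] M. Huesmann and K.-T. Sturm. Optimal transport from Lebesgue to Poisson. *Ann. Probab.* 41 (2013).

[KNW22] D. Kunisky and J. Niles-Weed. Strong recovery of geometric planted matchings. *SODA* (2022).

[KR24] K. Krishnan and G. Ray. Uniqueness and CLT for the ground state of the disordered monomer-dimer model on $\mathbb Z^d$. arXiv:2406.13089.

[MMX21] M. Moharrami, C. Moore and J. Xu. The planted matching problem: phase transitions and exact results. *Ann. Appl. Probab.* 31 (2021).

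[NS01] C. M. Newman and D. L. Stein. Are there incongruent ground states in 2D Edwards–Anderson spin glasses? *Comm. Math. Phys.* 224 (2001).

[PY03] M. D. Penrose and J. E. Yukich. Weak laws of large numbers in geometric probability. *Ann. Appl. Probab.* 13 (2003).

[Sau72] N. Sauer. On the density of families of sets. *J. Combin. Theory Ser. A* 13 (1972).

[SO26] L. R. Schwengber and R. I. Oliveira. Geometric planted matchings beyond the Gaussian model. arXiv:2403.17469, 2026 version.
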